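# Minimal Growth Rates of Hyperbolic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the exponential growth rates of a hyperbolic group with respect to all of its finite generating sets. By a theorem of Fujiwara and Sela, there is a least such rate. We ask whether it can be computed from a presentation.

We give an algorithm for torsion-free, subgroup separable hyperbolic groups whose least rate is below 3. It returns the exact rate and, up to automorphism, all generating sets that attain it. This covers every closed hyperbolic 3-manifold whose fundamental group has rank two. Moreover, in every non-elementary hyperbolic group, the least growth rate of a non-elementary subgroup can be computed to any precision.

In contrast, the least rate of a general hyperbolic group is not computable. It cannot even be approximated within a constant factor, already for torsion-free small cancellation groups.

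## 1. Introduction

The growth rate $e(S)$ of a finite generating set $S$ is the exponential rate at which the balls of its Cayley graph grow. Minimizing over $S$ gives an invariant $e(\Gamma)$ of the group, whose logarithm is often called its algebraic entropy. See [16] for background.

For a hyperbolic group and one given generating set, the algorithmic situation is well understood. The growth series is rational [8] and the rate is computable [13, 22].

Less is known when the generating set varies. Koubi [18] showed that $e(\Gamma)>1$ for non-elementary hyperbolic groups. Arzhantseva and Lysenok [3] showed that large generating sets have large rates. Fujiwara and Sela [15] proved that the set of all rates is well-ordered, so that the infimum is attained. This answered a question of de la Harpe. Their proof passes to a limit of generating sets and does not identify the minimum. Löh's account of their work [19] notes that growth rates can be approximated from above. To our knowledge, it has remained open whether the minimum can be computed.

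A related invariant is the rank. It is not computable for hyperbolic groups [4], but it is computable for closed hyperbolic 3-manifold groups [17].

**Our contribution.** We show that $e(\Gamma)$ is not computable for hyperbolic groups, and that it cannot be approximated (Theorem 7.2). We also prove two positive results, which show that the obstacle is to recognize which sets generate the whole group.

First, suppose that we only require $S$ to generate a non-elementary subgroup. Then the least rate, and indeed the whole set of rates, can be approximated effectively in every hyperbolic group (Theorem 4.2).

Second, if $\Gamma$ is torsion-free and subgroup separable and $e(\Gamma)<3$, then $e(\Gamma)$ and all its minimizers can be computed exactly (Theorem 6.1). This applies to closed hyperbolic 3-manifold groups of rank two (Corollary 6.2). We do not settle the case of 3-manifold groups of higher rank.

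**Outline of Used Techniques.** In Section 3 we bound $e(S)$ from below by the size of a single ball, with a computable constant that does not depend on $S$. The method is to concatenate group elements with separators between them. It is due to Fujiwara and Sela [15]; see also [14]. We give a complete proof because we need the constant to be computable.

In Section 4 we replace the infinitely many sets $S$ by finitely many patterns of short relations. The patterns that occur are found by solving equations in $\Gamma$ [11].

In Section 5 we show that, below the rate 3, generation can be read off in one finite quotient. This uses Makanin–Razborov diagrams, but only their existence.

Section 6 contains the exact algorithm. It searches for a finite list of generating sets such that a decidable query finds no candidate outside the list. This kind of stopping test was used by Valk and Jantzen [29] for upward-closed sets of vectors, and by Abdulla and Mayr [1] for general well-quasi-orders.

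The undecidability proof in Section 7 uses the Rips construction, as [4] does for the rank, together with an $\ell^2$ lower bound on growth.

## 2. Growth in Hyperbolic Groups

### 2.1. Preliminaries

Let $\Gamma$ be a hyperbolic group, given by a finite presentation, and let $X$ be its Cayley graph. We write $d$ for the distance in $X$, $|g|$ for the word length, and $(x\cdot y)_w$ for the Gromov product. We abbreviate $(g\cdot h)_1$ to $\langle g,h\rangle$.

One can compute an integer $\delta\ge1$ such that geodesic triangles are $\delta$-slim and
$$(x\cdot z)_w\ \ge\ \min\{(x\cdot y)_w,\ (y\cdot z)_w\}-\delta \tag{1}$$
for all points $w,x,y,z$ [23]. A *constant* is a positive integer that can be computed from the presentation. The notation $O(\cdot)$ hides only such constants.

A group is *elementary* if it is finite or virtually cyclic. It is *subgroup separable* if every finitely generated subgroup is an intersection of subgroups of finite index.

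We use the following standard facts [7, 10].

- The finite subgroups of $\Gamma$ have order at most a constant $M$. Every infinite subgroup contains an element of infinite order.
- The translation length $\tau(g)=\lim_r |g^r|/r$ satisfies $|g^r|\ge |r|\,\tau(g)$ and $\tau(g)\ge|g^2|-|g|-2\delta$.
- An element $g$ of infinite order lies in a unique maximal elementary subgroup $E(g)$. This subgroup is its own normalizer, and it contains every element that commutes with a nonzero power of $g$. If $E(g)\ne E(h)$, then $E(g)\cap E(h)$ is finite.
- A point $w$ lies within $(x\cdot y)_w+O(1)$ of every geodesic from $x$ to $y$.
- A quasi-geodesic stays within a computable Hausdorff distance of a geodesic with the same endpoints (the Morse lemma).

### 2.2. Growth Rates

A subset $S$ of a group is *admissible* if it is finite, symmetric and contains $1$. Then $S^n$ is the ball of radius $n$ in the subgroup $\langle S\rangle$. By submultiplicativity,
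$$e(S):=\lim_{n\to\infty}|S^n|^{1/n}=\inf_{n\ge1}|S^n|^{1/n}. \tag{2}$$
All generating sets below are admissible. We call $S$ *non-elementary* if $\langle S\rangle$ is non-elementary.

For a finitely generated group $G$, let $e(G)$ be the infimum of $e(S)$ over its generating sets. If $Q$ is a quotient of $G$, then $e(Q)\le e(G)$.

For a non-elementary hyperbolic group $\Gamma$ we put
$$\xi(\Gamma)=\{e(S): \langle S\rangle=\Gamma\},\qquad \Theta(\Gamma)=\{e(S): S\subseteq\Gamma\text{ is non-elementary}\},$$
and $\theta(\Gamma)=\inf\Theta(\Gamma)$.

**Theorem 2.1** (Fujiwara and Sela [15]). *Let $\Gamma$ be a non-elementary hyperbolic group. The set $\xi(\Gamma)$ is well-ordered. Each of its elements is the rate of only finitely many generating sets, up to automorphisms of $\Gamma$. Every surjective endomorphism of $\Gamma$ is an automorphism.*

The last assertion is the Hopf property, which is reproved in [15].

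### 2.3. The Minimal Growth Problem

A *minimizer* is a generating set $S$ of $\Gamma$ with $e(S)=e(\Gamma)$. The input to our problems is a finite presentation of a non-elementary hyperbolic group.

- In the *exact problem*, we ask for $e(\Gamma)$ as an algebraic number, and for a list of all minimizers up to automorphism.
- In the *approximation problem*, we ask for $e(\Gamma)$, or for $\theta(\Gamma)$, within a given error.

The generating sets of $\Gamma$ can be enumerated, by searching for words that express the given generators. For each of them, Tietze transformations give a finite presentation on that set. From this one computes a finite automaton that accepts one geodesic word for each element [13]. The rate is the spectral radius of the trimmed automaton. Thus $e(S)$ is a computable algebraic number for every generating set $S$.

### 2.4. An Example

In the free group on $a,b$, consider the generating sets $S_m=\{1,a^{\pm1},a^{\pm m},b^{\pm1}\}$ for $m\ge2$. Their rates are at most 5, while their elements become arbitrarily long. So a bound on the rate gives no bound on the search.

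However, for fixed $n$ and large $m$, the ball $S_m^n$ looks like the ball of radius $n$ in $\mathbb Z^2*\mathbb Z$. The estimate in the next section shows that one such ball determines the rates of all these sets up to a small error.

## 3. A Uniform Growth Estimate

We begin with three geometric lemmas. The first is the usual commutator argument; see [24].

**Lemma 3.1.** *There is a constant $N$ with the following property. Let $D\ge1$, and suppose that $f,g\in\Gamma$ move each of two points $x,y\in X$ by at most $D$. If $d(x,y)\ge ND$, then $f$ commutes with a positive power of $g$.*

*Proof.* Let $I$ be a geodesic from $x$ to $y$, parametrized by arc length. Suppose that an isometry $h$ moves $x$ and $y$ by at most $D'\ge1$, and that $d(x,y)/D'$ exceeds a suitable constant. By slimness of quadrilaterals, $h$ acts on the middle third of $I$ as a translation, up to a bounded error. That is, there is a number $\sigma=O(D')$ such that $d(hI(u),I(u+\sigma))=O(1)$ on this part of $I$. The error does not depend on $D'$.

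Translations commute. Hence the commutator of two such isometries moves the midpoint of $I$ by $O(1)$. Let $b$ be a constant that bounds the number of group elements with this small displacement.

Apply this with $D'=(b+1)D$ to $f$ and to $g,g^2,\dots,g^{b+1}$. Two of the commutators $[f,g^i]$ and $[f,g^j]$, with $i<j$, coincide. Then $f$ commutes with $g^{j-i}$. ∎

**Lemma 3.2.** *Let $x_0,\dots,x_r\in X$ and $K\ge0$. Suppose that consecutive points are more than $2K+3\delta$ apart, and that $(x_{t-1}\cdot x_{t+1})_{x_t}\le K$ for $0<t<r$. Then $(x_s\cdot x_u)_{x_t}\le K+2\delta$ whenever $s<t<u$.*

*Proof.* We first show that $(x_s\cdot x_{t+1})_{x_t}\le K+\delta$, by induction on $t-s$. For $s=t-1$ this holds by assumption. For $s<t-1$, the induction hypothesis gives
$$(x_s\cdot x_{t-1})_{x_t}=d(x_{t-1},x_t)-(x_s\cdot x_t)_{x_{t-1}}>K+2\delta .$$
Applying (1) to $x_{t-1},x_s,x_{t+1}$ at the base point $x_t$ proves the claim.

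By symmetry, $(x_u\cdot x_{t+1})_{x_t}>K+2\delta$ for $u>t$. Applying (1) to $x_s,x_u,x_{t+1}$ at $x_t$ proves the lemma. ∎

Let $S\subseteq\Gamma$ be non-elementary. Conjugating $S$ changes neither $|S^n|$ nor $e(S)$. So we may assume that
$$\rho:=\max_{s\in S}|s|$$
is as small as possible among the conjugates of $S$. Note that $\rho\geq1$, and that $\rho$ is not bounded by a constant.

**Lemma 3.3.** *There are constants $c,K$ such that every such $S$ has elements $g_1,g_2,g_3\in S^c$ with the following properties.*

1. *$\tau(g_i)\ge\rho$ and $|g_i|\le c\rho$.*
2. *The subgroups $E(g_1),E(g_2),E(g_3)$ are pairwise distinct.*
3. *$\langle g_i^r,g_j^s\rangle\le K\rho-\delta$ for all $i\ne j$ and all $r,s\in\mathbb Z$.*

*Proof.* We use an inequality of Breuillard and Fujiwara [6]. For a finite set $S$ of isometries of a geodesic $\delta$-hyperbolic space, some product of at most two elements of $S$ has translation length at least
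$$\inf_x\max_{s\in S}d(x,sx)-K_0\delta,$$
where $K_0$ is absolute. In our case the infimum is at least $\rho-1$. So some $h\in S^2$ has $\tau(h)\ge\rho-c_0$, for a constant $c_0$.

If $\rho\ge2c_0$, then $g=h^2$ satisfies $\tau(g)\ge\rho$.

There are only finitely many sets $S$ with $\rho<2c_0$. For each of them we enumerate $\langle S\rangle$. We stop when the subgroup turns out to be finite, or when we find $g$ with $|g^2|-|g|\ge2c_0+2\delta$. One of these happens, because a high power of an element of infinite order satisfies the inequality. Such an element has $\tau(g)\ge2c_0$.

In both cases we obtain $g\in S^{O(1)}$ with $\tau(g)\ge\rho$. Since $S$ is non-elementary, there is $s\in S\setminus E(g)$. Put
$$g_1=g,\qquad g_2=sgs^{-1},\qquad g_3=gg_2g^{-1}.$$
Property 1 is clear.

We have $E(g_2)\ne E(g_1)$, because $E(g)$ is its own normalizer. Conjugating by $g$ gives $E(g_3)\ne E(g_1)$. The group $E(g_1)\cap E(g_2)$ is finite, so $g\notin E(g_2)$, and hence $E(g_3)\ne E(g_2)$. This proves property 2.

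For property 3, consider the rescaled metric $d/\rho$, which is still $\delta$-hyperbolic. By property 1, the sequence $(g_i^r)_r$ is a quasi-geodesic in this metric, with constant parameters. By the Morse lemma, every point of a geodesic $[1,g_i^r]$ is within $O(\rho)$ of a power of $g_i$. Such a point is therefore moved by $O(\rho)$ under $g_i$.

Let $\Delta=\langle g_i^r,g_j^s\rangle$, and let $y$ be the point of $[1,g_i^r]$ at distance $\Delta$ from $1$. It is within $O(1)$ of $[1,g_j^s]$. So both $g_i$ and $g_j$ move both $1$ and $y$ by $O(\rho)$. By property 2, $g_i$ commutes with no positive power of $g_j$. Lemma 3.1 now gives $\Delta=O(\rho)$. ∎

**Theorem 3.4.** *There is a constant $C$ such that, for every non-elementary $S\subseteq\Gamma$ and every $n\ge1$,*
$$e(S)^n\ \le\ |S^n|\ \le\ C(n+1)\,e(S)^{n+C}. \tag{3}$$

*Proof.* **Outline of the proof.** The first inequality is (2). For the second, we find a large subset $A\subseteq S^n$ and a separator $u\in S^{O(1)}$ such that distinct sequences $a_1,\dots,a_m$ in $A$ give distinct products $a_1u\,a_2u\cdots a_mu$. The separator forces these products to follow geodesics. It also contains long powers of two independent elements, and this determines where the first factor ends.

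**Detailed proof.** Take $g_1,g_2,g_3$ and $K$ from Lemma 3.3. Let $p>4K+3\delta$ be a constant, to be fixed below. Until it is fixed, the constants hidden in $O(\cdot)$ do not depend on $p$.

By (1) and Lemma 3.3(3), for every $x\in\Gamma$ there is $i\in\{1,2\}$ with $\langle x,g_i^p\rangle\le K\rho$. So for each $a\in S^n$ we can choose first $i$, and then $j$, in $\{1,2\}$ such that
$$\langle a^{-1},g_i^p\rangle\le K\rho,\qquad \langle ag_i^p,g_j^p\rangle\le K\rho. \tag{4}$$

Classify the elements $a\in S^n$ by $i$, $j$ and $\lfloor |a|/\rho\rfloor$. There are at most $4(n+1)$ classes. Fix a largest one, with its indices $i,j$.

Put $h=g_i^pg_3g_i^{-p}$ and $\Phi=E(g_i)\cap E(h)$. Since $E(h)\ne E(g_i)$, the group $\Phi$ has order at most $M$. Let $A$ consist of one element of our class from each coset $a\Phi$ that meets the class. Then
$$|A|\ \ge\ \frac{|S^n|}{4M(n+1)}. \tag{5}$$

For $a\in A$, put $b=ag_i^p$ and
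$$w(a)=b\cdot g_3^p\cdot g_j^{-p}.$$
By (4), we have $|b|\ge(p-2K)\rho$ and
$$\langle b^{-1},g_i^{-p}\rangle=|g_i^p|-\langle a^{-1},g_i^p\rangle\ge(p-K)\rho>K\rho .$$
Hence (1) and Lemma 3.3(3) give $\langle b^{-1},g_3^p\rangle\le K\rho$.

Now consider a product $z=w(a_1)\cdots w(a_m)$, written as a product of $3m$ factors as above. Each factor has length greater than $2K\rho+3\delta$. At the three kinds of junction, the Gromov products are
$$\langle b^{-1},g_3^p\rangle,\qquad \langle g_3^{-p},g_j^{-p}\rangle,\qquad \langle g_j^p,b\rangle,$$
and each is at most $K\rho$. So Lemma 3.2 applies to the partial products.

Fix a geodesic $\gamma$ from $1$ to $z$. By Lemma 3.2, the points $a_1g_i^p$ and $a_1g_i^pg_3^p$ lie within $O(\rho)$ of $\gamma$. The same holds for $a_1$, because
$$(1\cdot z)_{a_1}\le\langle a_1^{-1},g_i^p\rangle+(1\cdot z)_{a_1g_i^p}.$$
Up to an error $O(\rho)$, the distances from $1$ to the points $a_1$, $a_1g_i^p$ and $a_1g_i^pg_3^p$ are
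$$|a_1|,\qquad |a_1|+|g_i^p|,\qquad |a_1|+|g_i^p|+|g_3^p|.$$

Suppose that also $z=w(a_1')\cdots w(a_m')$. The lengths $|a_1|$ and $|a_1'|$ differ by less than $\rho$. So the corresponding three points for $a_1'$ lie near the same three points of $\gamma$. Therefore $f=a_1^{-1}a_1'$ moves each of
$$1,\qquad g_i^p,\qquad g_i^pg_3^p$$
by $O(\rho)$.

The element $g_i$ moves the first two of these points by $O(\rho)$, and $h$ moves the last two by $O(\rho)$. Consecutive points are at least $p\rho$ apart. We now fix $p$ large enough that Lemma 3.1 applies to both pairs. It yields $f\in E(g_i)\cap E(h)=\Phi$. By the choice of $A$, this means $a_1=a_1'$. Cancelling $w(a_1)$ and repeating the argument shows that the two sequences are equal.

Each $w(a)$ lies in $S^{n+3pc}$. Thus $|A|^m\le|S^{m(n+3pc)}|$ for all $m$, and so $|A|\le e(S)^{n+3pc}$. Together with (5), this proves the theorem with $C=\max\{4M,3pc\}$. ∎

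From now on $C$ denotes this constant. Taking $n=1$ gives
$$|S|\le 2C\,e(S)^{C+1}. \tag{6}$$
A stronger bound of this kind is proved in [3].

## 4. Abstracting Generating Sets by Patterns

List an admissible set $S$ without repetitions as $(s_1,\dots,s_k)$. Its *$n$-pattern* is the set $R$ of words of length at most $2n$ in $x_1^{\pm1},\dots,x_k^{\pm1}$ that become trivial when $x_i$ is replaced by $s_i$.

For given $k$ and $n$ there are finitely many patterns, and the pattern determines $|S^n|$. The finitely presented group
$$G_R=\langle x_1,\dots,x_k\mid R\rangle$$
maps onto $\langle S\rangle$, and this map is bijective on the balls of radius $n$. By (2),
$$e(G_R)\le|S^n|^{1/n}. \tag{7}$$

**Lemma 4.1.** *Given $k,n\ge1$ and a homomorphism $\pi$ from $\Gamma$ onto a finite group, one can compute the set of $n$-patterns of all listings of non-elementary sets $S$ with $|S|=k$ and $\pi(\langle S\rangle)=\pi(\Gamma)$.*

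*Proof.* Dahmani and Guirardel [11] give an algorithm with the following input: a presentation of a hyperbolic group, and a finite system of equations and inequations with quasi-isometrically embeddable rational constraints. It decides whether the system has a solution. A coset of $\ker\pi$ is such a constraint, because the geodesic words that represent its elements form a computable regular language.

It suffices to express our conditions as a finite disjunction of such systems. Having a given pattern, and being a listing of an admissible set, are Boolean combinations of equations. The condition on $\pi$ is a finite disjunction over the possible values of $\pi(s_1),\dots,\pi(s_k)$.

It remains to express that $S$ is non-elementary. Every elementary subgroup of $\Gamma$ has a cyclic subgroup of index at most $2M$. It therefore satisfies the law $[x^q,y^q]=1$, where $q=(2M)!$. If $S$ is non-elementary, then the elements $g_1,g_2$ of Lemma 3.3 violate this law. So $S$ is non-elementary if and only if $[g^q,h^q]\ne1$ for some $g,h\in S^c$. This is a finite disjunction of inequations. ∎

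This already solves the approximation problem for subgroups.

**Theorem 4.2.** *Given a presentation of a non-elementary hyperbolic group $\Gamma$ and rationals $t\ge1$ and $\varepsilon>0$, one can compute a finite set $Y$ of algebraic numbers such that*

1. *every element of $\Theta(\Gamma)\cap[1,t]$ is within $\varepsilon$ of $Y$, and*
2. *every element of $Y$ is within $\varepsilon$ of $\Theta(\Gamma)$.*

*In particular, $\theta(\Gamma)$ can be computed to any precision.*

*Proof.* Let $k=\lceil2Ct^{C+1}\rceil$. By (6), every non-elementary $S$ with $e(S)\le t$ has $|S|\le k$. Every non-elementary $S$ with $|S|\le k$ has $e(S)\le k$. Hence (3) gives, for these sets,
$$0\le|S^n|^{1/n}-e(S)\le k\Big(\big(C(n+1)k^C\big)^{1/n}-1\Big).$$
Choose $n$ so that the right side is below $\varepsilon$. Apply Lemma 4.1 with the trivial $\pi$ and all sizes up to $k$. Let $Y$ be the set of the resulting values $|S^n|^{1/n}$.

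For the last assertion, take for $t$ the size of some generating set of $\Gamma$. Then $\min Y$ is within $\varepsilon$ of $\theta(\Gamma)$. ∎

## 5. Detecting Generation in a Finite Quotient

A pattern does not tell us whether a set generates $\Gamma$. In this section we show that, for rates below 3, one finite quotient supplies the missing information. The threshold comes from the following lemma.

**Lemma 5.1.** *Let $L=A*B$ be a finitely generated torsion-free group with $A,B\ne1$. Then $e(L)\ge3$.*

*Proof.* Let $S$ generate $L$. It suffices to find two elements of $S$ that generate a free group of rank two.

Suppose that there are none. By the theorems of Kurosh and Grushko, every pair of elements of $S$ then generates a subgroup that is cyclic or fixes a vertex of the Bass–Serre tree. Edge stabilizers are trivial, so a nontrivial element fixes at most one vertex.

Assume that some $s\in S\setminus\{1\}$ fixes a vertex $v$. Every $s'\in S$ either has a common fixed vertex with $s$ or commutes with $s$. In both cases $s'$ fixes $v$. Then $L$ fixes $v$, which is false.

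Hence every pair generates a cyclic group, and $L$ is abelian. This is also false. ∎

We need the following consequence of the theory of Makanin–Razborov diagrams. Closely related finiteness results are due to Delzant [12].

**Theorem 5.2** ([28, 30] and [27]). *Let $\Gamma$ be a torsion-free hyperbolic group.*

1. *Every finitely generated group $G$ has a finite family of torsion-free quotients with the following property. For each homomorphism $\varphi:G\to\Gamma$, there are a member $L$ of the family and a homomorphism $\psi:L\to\Gamma$ with $\psi(L)=\varphi(G)$, such that $\psi$ is injective if $L$ is one-ended.*
2. *For a finitely generated one-ended group $L$, the subgroups of $\Gamma$ isomorphic to $L$ fall into finitely many conjugacy classes.*

In part 1, the family consists of the limit groups at the vertices of the diagram. The diagram factors $\varphi$ into epimorphisms and automorphisms, followed by a map $\psi$ that is injective on one-ended free factors. The earlier factors are surjective, so they do not change the image.

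**Lemma 5.3.** *Let $\Gamma$ be a torsion-free, subgroup separable hyperbolic group, and let $1\le t<3$. There is a homomorphism $\pi$ from $\Gamma$ onto a finite group such that every non-elementary $S$ with $e(S)\le t$ and $\pi(\langle S\rangle)=\pi(\Gamma)$ generates $\Gamma$.*

*Proof.* Choose $n$ with $C(n+1)t^{n+C}<3^n$. By (6), the non-elementary sets $S$ with $e(S)\le t$ have bounded size. So they have only finitely many $n$-patterns $R$. By (3) and (7), each of the groups $G_R$ satisfies $e(G_R)<3$.

Apply Theorem 5.2(1) to each $G_R$. By Lemma 5.1, none of the resulting quotients $L$ is a nontrivial free product. By Stallings' theorem on ends, each of them is therefore cyclic or one-ended.

The subgroup $\langle S\rangle$ is a non-cyclic image of some $G_R$. It is thus isomorphic to one of finitely many one-ended groups. By Theorem 5.2(2), the subgroups $\langle S\rangle$ fall into finitely many conjugacy classes.

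Let $H_1,\dots,H_r$ represent those classes that consist of proper subgroups. By subgroup separability, each $H_i$ lies in a proper subgroup $\Gamma_i$ of finite index. Let $\ker\pi$ be the intersection of all conjugates of all the $\Gamma_i$. Then no conjugate of any $H_i$ maps onto $\pi(\Gamma)$. ∎

The proof does not construct $\pi$. The algorithm below finds a suitable quotient by search.

## 6. The Main Result

**Theorem 6.1.** *There is an algorithm that takes a finite presentation of a non-elementary hyperbolic group $\Gamma$ and has the following properties.*

1. *If it halts, it returns $e(\Gamma)$ as an algebraic number, together with a finite list that contains every minimizer up to automorphism.*
2. *It halts whenever $\Gamma$ is torsion-free and subgroup separable and $e(\Gamma)<3$.*

*Proof.* The algorithm enumerates all triples $(\mathcal X,n,\pi)$ of the following kind.

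- $\mathcal X$ is a nonempty finite list of generating sets of $\Gamma$, all with the same rate $t$. Each comes with a listing, and with a finite presentation of $\Gamma$ on that listing.
- $n\ge1$ is such that all relators of these presentations have length at most $2n$.
- $\pi$ is a homomorphism from $\Gamma$ onto a finite group.

This enumeration is effective by Section 2.3.

A *candidate* for the triple is a non-elementary set $S$ with
$$|S|\le2Ct^{C+1},\qquad |S^n|\le C(n+1)t^{n+C},\qquad \pi(\langle S\rangle)=\pi(\Gamma).$$
A candidate is *covered* if, for some $S_0\in\mathcal X$ of the same size, some listing of $S$ satisfies the relators of $S_0$.

The size of $S^n$, and whether $S$ is covered, depend only on the $n$-pattern of a listing of $S$. By Lemma 4.1, it is therefore decidable whether all candidates are covered. As soon as this holds for some triple, the algorithm returns $t$ and $\mathcal X$.

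*Correctness.* Suppose that all candidates are covered. Let $S$ be a generating set with $e(S)\le t$. By (3) and (6), $S$ is a candidate. So a bijection from some $S_0\in\mathcal X$ to $S$ extends to an endomorphism of $\Gamma$. This endomorphism is surjective, and hence it is an automorphism by Theorem 2.1. Thus $e(S)=t$, and $S$ is the image of a member of $\mathcal X$ under an automorphism. This proves part 1.

*Termination.* Assume the hypotheses of part 2, and put $t=e(\Gamma)$. By Theorem 2.1, there is a finite list $\mathcal X$ of representatives of the minimizers. Since $\xi(\Gamma)$ is well-ordered, there is also a number $t'$ with $t<t'<3$ such that $\xi(\Gamma)$ has no element in $(t,t']$.

Let $\pi$ be given by Lemma 5.3 for $t'$. Choose $n$ at least half the length of every relator, and so large that
$$C(n+1)t^{n+C}\le (t')^n.$$

Let $S$ be a candidate for $(\mathcal X,n,\pi)$. By (2), we have $e(S)\le t'$. By the choice of $\pi$, the set $S$ generates $\Gamma$. By the choice of $t'$, it is a minimizer. So it is the image of a member of $\mathcal X$ under an automorphism, and it is covered. The algorithm therefore halts at this triple, if not before. ∎

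Repetitions can be removed from the output. Two generating sets of the same size differ by an automorphism if and only if some listing of one satisfies the relators of the other. This is decidable by the word problem.

**Corollary 6.2.** *The exact problem is solvable for the fundamental groups of closed hyperbolic 3-manifolds that can be generated by two elements.*

*Proof.* Such a group is torsion-free, non-elementary and hyperbolic. It is subgroup separable by Agol's theorem [2].

The group is not free, so some nonempty reduced word in a generating pair is trivial. Geodesic words avoid this word as a subword. The reduced words in two generators that avoid a fixed nonempty reduced word grow at a rate strictly below 3. Hence $e(\Gamma)<3$, and Theorem 6.1 applies. ∎

This includes all closed orientable hyperbolic 3-manifolds of Heegaard genus two, and in particular the Weeks manifold.

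## 7. Undecidability for General Hyperbolic Groups

We need groups that are either trivial or grow quickly with respect to every generating set. Free products provide them, through the first $\ell^2$-Betti number $\beta_1$. The next lemma is the dimension argument of Cheeger and Gromov [9]. For sharper inequalities see [21].

**Lemma 7.1.** *Let $Q$ be the free product of $m\ge2$ nontrivial finitely generated groups. Then $e(Q)\ge m/2$.*

*Proof.* Write $Q=P_1*\dots*P_m$. The formula for free products [20] gives
$$\beta_1(Q)=m-1+\sum_{i=1}^m\Big(\beta_1(P_i)-\frac1{|P_i|}\Big)\ \ge\ \frac m2-1,$$
where $1/|P_i|=0$ if $P_i$ is infinite.

Let $S$ generate $Q$. Let $\mathcal H\subseteq\ell^2(Q\times S)$ be the space of square-summable gradients
$$(q,s)\mapsto f(qs)-f(q)$$
of harmonic functions $f$ on the Cayley graph. This is a closed $Q$-invariant subspace of von Neumann dimension $\beta_1(Q)$ [5].

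Let $A\subseteq Q$ be finite. Let $P_{\mathcal H}$ and $P_A$ be the orthogonal projections onto $\mathcal H$ and onto $\ell^2(A\times S)$. By invariance,
$$\beta_1(Q)\,|A|=\operatorname{Tr}(P_AP_{\mathcal H}P_A)\le\dim P_A\mathcal H .$$
By the maximum principle, the values of a harmonic function on $AS$ are determined by its values on $AS\setminus A$. Hence $\dim P_A\mathcal H\le|AS\setminus A|$.

Taking $A=S^n$ gives $|S^{n+1}|\ge(1+\beta_1(Q))\,|S^n|$. So $e(S)\ge m/2$. ∎

**Theorem 7.2.** *Fix an integer $t>3$. No algorithm can distinguish $e(\Gamma)\le3$ from $e(\Gamma)\ge t$, given a $C'(1/6)$ presentation of a torsion-free non-elementary hyperbolic group $\Gamma$ for which one of the two holds. Consequently, $e(\Gamma)$ cannot be computed, nor approximated within any fixed additive error or any fixed factor.*

*Proof.* By the Adian–Rabin theorem [25], it is undecidable whether a finite presentation defines the trivial group. Given a finitely presented group $P$, let $Q$ be the free product of $2t$ copies of $P$.

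The Rips construction [26] computes from a presentation of $Q$ a finite $C'(1/6)$ presentation of a torsion-free non-elementary hyperbolic group $\Gamma$. This group has a normal subgroup $N$, generated by two elements, with $\Gamma/N\cong Q$.

If $P$ is trivial, then $\Gamma=N$ is generated by two elements, and so $e(\Gamma)\le3$. If $P$ is nontrivial, then $e(\Gamma)\ge e(Q)\ge t$ by Lemma 7.1. An algorithm that distinguishes these cases would decide whether $P$ is trivial.

An approximation algorithm with a fixed error or factor would distinguish the two cases for all sufficiently large $t$. ∎

## 8. Conclusion and Extensions

The minimal growth rate of a hyperbolic group exists, but no algorithm finds it or approximates it. The corresponding minimum over non-elementary subgroups can always be approximated. For torsion-free, subgroup separable groups with minimal rate below 3, the rate and its minimizers can be found exactly. We have no bound on the running time of the exact algorithm, and we have not used it to determine a numerical value.

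The approximation algorithm extends to $e(\Gamma)$ whenever one can decide which finitely presented groups map onto $\Gamma$. In the proof of Theorem 4.2, take $t$ to be the size of a generating set, and keep only those patterns $R$ for which $G_R$ maps onto $\Gamma$. Every retained value is at least $e(\Gamma)$, by (7). The pattern of a minimizer is retained, and its value is within $\varepsilon$ of $e(\Gamma)$.

Our argument does not remove the threshold 3 from Theorem 6.1. At and above this rate, the groups $G_R$ can have free products as quotients. Their images in $\Gamma$ may then form infinitely many conjugacy classes, and the proof of Lemma 5.3 fails. We leave open whether $e(\Gamma)$ is computable for all closed hyperbolic 3-manifold groups.
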